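# A short proof of the Bridson–Kochloukova theorem on virtual first Betti numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridson and Kochloukova proved that the finite-index subgroups of a finitely presented nilpotent-by-abelian-by-finite group have bounded first Betti number. We give a short proof that works directly from a presentation and uses only textbook facts. It covers groups of type $\mathrm{FP}_2$ and gives an explicit bound.

## 1. Introduction

For a finitely generated group $G$, put
$$b_1(G)=\dim_{\mathbb Q}H_1(G,\mathbb Q)=\dim_{\mathbb Q}\operatorname{Hom}(G,\mathbb Q),\qquad \mathrm{vb}_1(G)=\sup_{[G:K]<\infty}b_1(K).$$

**Theorem A** (Bridson–Kochloukova [3, Theorem A and Corollary 6.4]). *Let $G$ be nilpotent-by-abelian-by-finite. If $G$ is finitely presented, or more generally of type $\mathrm{FP}_2$, then $\mathrm{vb}_1(G)<\infty$.*

### Previous work

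The proof in [3] has four stages.

1. Malcev completions reduce the problem to a metabelian quotient.
2. The theory of Bieri and Strebel [2] shows that this quotient is finitely presented and that the associated module is 2-tame.
3. A valuation-theoretic theorem of Bieri and Groves turns 2-tameness into finite generation of a tensor square.
4. Commutative algebra then bounds the Betti numbers.

An unpublished proof of the metabelian case by Jaikin-Zapirain is also reported in [3]. Kochloukova–Mokari [6] and Mirzaii–Mokari [9] build on [3] to treat higher Betti numbers under stronger hypotheses.

There is a second route to the metabelian case. Koberda [5, Theorem 1.1] proved that a finitely presented group is large if its finite abelian covers have unbounded first Betti number. His proof uses Alexander varieties, Laurent's theorem on torsion points of subvarieties of tori, and a largeness criterion of Lackenby [8].

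### What is new

The proof below uses none of these theorems or theories. It compares two elementary estimates.

* **Lemma 1.** All rational first homology of finite-index subgroups comes from subgroups $H$ such that $G/H$ is cyclic, of order $m$ say, and $b_1(H)\ge\varphi(m)$. Here $\varphi$ is Euler's function.
* **Lemma 2.** A finite presentation with $d$ generators forces $b_1(H)\le Cm^{1-1/d}$.

The two estimates are compatible for only finitely many $m$, and the theorem follows. The complete proof is in Sections 2–4. It also yields the following statements, which are not in [3].

**Theorem B.**

1. *If $G$ is nilpotent-by-abelian and has a presentation with $d\ge1$ generators and relators of total length at most $\ell$, where $\ell\geq 1$, then*
$$\mathrm{vb}_1(G)\le d\,(2d\ell)^{4d(d+2)}.$$
2. *Theorem A remains true with "locally nilpotent" in place of "nilpotent", and with $\mathrm{FP}_2$ taken over any non-zero commutative ring.*

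### Borrowed ideas

Playing $\varphi(m)$ against a smaller power of $m$ is the idea of Claim 1 in [3, §3]. Lemma 2 is in the spirit of Lackenby's work. Its pigeonhole step appears in [7, Lemma 3.4], following Lubotzky and Weiss. The principle that a small cut and large homology together produce a free quotient is developed in [7, §4], including a quantitative form, and in [8]. Over $\mathbb Q$ we obtain it from one dimension count, with no sweep-outs or further covers. The fact that finite unipotent actions are rationally trivial is standard, and is used in this subject in [9, §3].

### Prerequisites

We use Maschke's theorem, the Nielsen–Schreier theorem, covering spaces of presentation complexes, and the equality $[\mathbb Q(\zeta_m):\mathbb Q]=\varphi(m)$. We also use the following standard consequence of the transfer [4, III.10].

**(T)** If $K$ has finite index in $H$, then restriction $\operatorname{Hom}(H,\mathbb Q)\to\operatorname{Hom}(K,\mathbb Q)$ is injective, so $b_1(H)\le b_1(K)$. If $K$ is also normal in $H$, the image is the subspace fixed by the conjugation action of $H$.

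## 2. Reduction to cyclic quotients

**Lemma 1.** *Let $G$ be finitely generated, and let $N$ be a nilpotent normal subgroup with $G/N$ abelian. Let $\mathcal H$ be the set of subgroups $H\supseteq N$ such that $G/H$ is finite cyclic and $b_1(H)\ge\varphi([G:H])$. Then*
$$\mathrm{vb}_1(G)\le\sum_{H\in\mathcal H}b_1(H).$$

*Proof.* By (T), it suffices to bound $b_1(K)$ when $K$ is normal and of finite index in $G$. The group $G$ acts on $V=\operatorname{Hom}(K,\mathbb Q)$ by $(gv)(k)=v(g^{-1}kg)$. This action factors through the finite group $G/K$.

We first show that $N$ acts trivially. Let $n\in N$ and write $[k,n]=k^{-1}n^{-1}kn$. Then $((n-1)v)(k)=v([k,n])$, so
$$((n-1)^jv)(k)=v([k,\underbrace{n,\dots,n}_{j}]).\tag{1}$$
Since $[k,n]\in N$, the right side vanishes once $j$ exceeds the nilpotency class of $N$. Thus $n$ acts on $V$ as a unipotent map of finite order. In characteristic zero such a map is the identity.

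So $G$ acts through a finite abelian group, and $V$ is a direct sum of simple modules. Let $W$ be one of them, and let $H\supseteq KN$ be the kernel of the action on $W$. The image $E$ of $\mathbb QG$ in $\operatorname{End}(W)$ is a commutative ring with a faithful simple module. Hence $E$ is a field and $W\cong E$.

The finite subgroup $G/H$ of $E^\times$ is cyclic, of order $m$ say, and it spans $E$. Therefore $E\cong\mathbb Q(\zeta_m)$. Since $W\subseteq V^H$, (T) gives
$$\varphi(m)=\dim W\le\dim V^H=b_1(H).$$
Thus $H\in\mathcal H$. It follows that $V$ is the sum of the subspaces $V^H$ with $K\subseteq H\in\mathcal H$, and each of these has dimension $b_1(H)$. ∎

## 3. An upper bound from a presentation

**Lemma 2.** *Let $G=\langle X\mid R\rangle$ have $d\ge1$ generators and relators of total length at most $\ell$, where $\ell\ge1$. Let $H$ be a normal subgroup such that $G/H$ is abelian of finite order $m$. If $H$ has no non-abelian free quotient, then*
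$$b_1(H)\le 2d\ell^2m^{1-1/d}.$$

*Proof.* Let $Y$ be the cover of the presentation complex with fundamental group $H$. Its vertex set is $G/H$, and it has an edge $(v,x)$ from $v$ to $vx$ for each vertex $v$ and each $x\in X$. Each 2-cell has at most $\ell$ edges. Each edge $(v,x)$ lies on at most $\ell$ two-cells, since each occurrence of $x^{\pm1}$ in a relator accounts for one.

Put $\varepsilon=m^{-1/d}$. If $\ell\varepsilon\ge1$, then counting edges gives $b_1(H)\le dm\le d\ell\varepsilon m$, and we are done. So assume $\ell\varepsilon<1$.

**Step 1: a small homomorphism to $\mathbb R$.** Evaluating the $m$ homomorphisms $G/H\to\mathbb R/\mathbb Z$ on $X$ gives $m$ distinct points of $(\mathbb R/\mathbb Z)^d$. Two of them are within $\varepsilon$ of each other in every coordinate. Otherwise, cubes of side slightly larger than $\varepsilon$ centred at these points would be disjoint, with total volume greater than $m\varepsilon^d=1$.

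Let $\psi\ne0$ be the difference of these two homomorphisms. For $x\in X$, lift $\psi(x)$ to a real number $f(x)\in[-\varepsilon,\varepsilon]$, and extend $f$ to a homomorphism on the free group on $X$. Its value on a relator is an integer of absolute value at most $\ell\varepsilon<1$, hence zero. So $f$ defines a non-zero homomorphism $G\to\mathbb R$ lifting $\psi$.

**Step 2: a cocycle with small support.** For each vertex $v$, let $t(v)\in[0,1)$ represent $\psi(v)$. Define an integral 1-cochain on $Y$ by
$$\alpha(v,x)=t(v)+f(x)-t(vx)=\lfloor t(v)+f(x)\rfloor.$$
The $t$-terms cancel along closed paths. So $\alpha$ is a cocycle, and its class in $H^1(Y,\mathbb Q)=\operatorname{Hom}(H,\mathbb Q)$ is $f|_H$. This class is non-zero, because $f\neq0$ and $H$ has finite index.

Fix $x\in X$. The $m$ integers $\alpha(v,x)$ are all $\ge0$ if $f(x)\ge0$, and all $\le0$ otherwise. Their sum is $mf(x)$, because $v\mapsto vx$ permutes the vertices. Hence at most $\varepsilon m$ of them are non-zero. So $\alpha$ is non-zero on at most $d\varepsilon m$ edges.

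Call a 2-cell *active* if $\alpha$ is non-zero on at least one of its edges. Let $T$ be the set of all edges of active 2-cells. Then
$$|T|\le d\ell^2\varepsilon m.$$

**Step 3: a second cocycle would give a free quotient.** Suppose that $b_1(H)\ge|T|+2$. The rational cocycles vanishing on $T$ have codimension at most $|T|$ among all rational cocycles. Their classes therefore form a subspace of $H^1(Y,\mathbb Q)$ of dimension at least 2. Choose such a cocycle $\beta$ with $[\alpha]$ and $[\beta]$ linearly independent, and scale it to be integral.

Label each edge $e=(v,x)$ by the element
$$a^{\alpha(e)}b^{\beta(e)}$$
of the free group $F(a,b)$, and label the reversed edge by the inverse. On the edges of an active 2-cell $\beta$ vanishes, and on the edges of any other 2-cell $\alpha$ vanishes. So the labels around any 2-cell are powers of a single letter. Their product is $1$ by the cocycle condition.

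Reading labels along loops therefore defines a homomorphism $H\to F(a,b)$. Composing it with the exponent sums in $a$ and $b$ gives $[\alpha]$ and $[\beta]$. These are linearly independent, so the image is not cyclic. By Nielsen–Schreier the image is a non-abelian free group, contrary to hypothesis.

Hence $b_1(H)\le|T|+1\le2d\ell^2\varepsilon m$. ∎

## 4. Proof of Theorem A

Finite presentability and type $\mathrm{FP}_2$ pass to finite-index subgroups. By (T), passing to such a subgroup does not change $\mathrm{vb}_1$. So we may assume that $G$ has a nilpotent normal subgroup $N$ with $G/N$ abelian. Let $\mathcal H$ be as in Lemma 1.

If $p_1<\dots<p_r$ are the primes dividing an integer $m\geq 1$, then $p_i\ge i+1$ and $r\le\log_2m$. Thus
$$\frac{\varphi(m)}m=\prod_{i=1}^r\Bigl(1-\frac1{p_i}\Bigr)\ge\frac1{r+1}\ge\frac1{1+\log_2m}.$$

Suppose first that $G$ is finitely presented, and let $H\in\mathcal H$ have index $m$. Since $H$ is soluble, Lemma 2 applies and gives
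$$\frac m{1+\log_2m}\le\varphi(m)\le b_1(H)\le2d\ell^2m^{1-1/d}.\tag{2}$$
This bounds $m$. A finitely generated group has only finitely many subgroups of each finite index, so $\mathcal H$ is finite. By Lemma 1, $\mathrm{vb}_1(G)<\infty$.

Now suppose only that $G$ is of type $\mathrm{FP}_2$. Equivalently, $G=F/U$, where $F$ is free on a finite set $X$ and the relation module $U/U'$ is finitely generated over $\mathbb ZG$ [1, §2]. Choose a finite set $R\subseteq U$ whose image generates this module, and put $\Gamma=\langle X\mid R\rangle$. The kernel $P$ of $\Gamma\to G$ is perfect, so every homomorphism from $P$ to a free group is trivial.

Let $\widetilde H\le\Gamma$ be the preimage of $H\in\mathcal H$. Every free quotient of $\widetilde H$ is a quotient of the soluble group $H=\widetilde H/P$. So Lemma 2 applies to $\widetilde H\le\Gamma$. Since $b_1(H)\le b_1(\widetilde H)$, inequality (2) holds with the constants of $\Gamma$, and we conclude as before. ∎

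## 5. Complements

Nothing in this section is needed for Theorem A.

**Proof of Theorem B(1).** Let $H\in\mathcal H$ have index $m$, and put $u=m^{1/d}\ge1$. From (2) and the inequality $1+\log_2u\le2\sqrt u$ we get
$$u\le2d\ell^2(1+d\log_2u)\le4d^2\ell^2\sqrt u.$$
Hence $m\le M:=(2d\ell)^{4d}$. At most $m^d$ normal subgroups have cyclic quotient of order $m$, and each has first Betti number at most $dm$. Lemma 1 gives
$$\mathrm{vb}_1(G)\le\sum_{m\le M}dm^{d+1}\le dM^{d+2}.\qquad∎$$

**Proof of Theorem B(2).** Suppose that $N$ is only locally nilpotent. For each $k\in K$, the group $\langle[k,n],n\rangle\le N$ is nilpotent. So for large $j$ the commutator in (1) is trivial for every $k$ in a finite generating set of $K$. Thus $n$ is still unipotent on $V$, and Lemma 1 holds. Lemma 2 still applies, because a group with locally nilpotent commutator subgroup has no non-abelian free quotient.

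If $G$ is of type $\mathrm{FP}_2$ over a non-zero commutative ring $\Lambda$, then $G$ is finitely generated and $\Lambda\otimes U/U'$ is finitely generated over $\Lambda G$ [1, §2]. Choose a finite set $R\subseteq U$ whose image generates this module. Then $\Lambda\otimes P/P'=0$, so $P$ does not map onto $\mathbb Z$. Every homomorphism from $P$ to a free group is therefore trivial, and this is the only property of $P$ used in Section 4. ∎

**The tensor-square hypothesis.** It is noted in [3, Remark 6.5] that, for finitely generated $G$, finite presentability can be replaced by the following assumption: with $A=N/N'$, the module $A\otimes A\otimes\mathbb Q$ is finitely generated under the diagonal action of $G/N$, say by $s$ elements.

This version also follows from Lemma 1, using the dimension count of [3] in place of Lemma 2. Let $H\in\mathcal H$ have index $m$. The image $B$ of $A\otimes\mathbb Q$ in $H_1(H,\mathbb Q)$ has codimension $b_1(G/N)$. The module $B\otimes B$ is generated by $s$ elements over $\mathbb Q[G/H]$, so $(\dim B)^2\le sm$. Hence $\varphi(m)\le b_1(G/N)+\sqrt{sm}$, which bounds $m$.

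**Koberda's theorem.** Let $G$ be any finitely presented group that is not large, and take $N=G'$. If $K\supseteq G'$ has finite index, then $N$ acts trivially on $\operatorname{Hom}(K,\mathbb Q)$ with no nilpotency assumption. The rest of the argument is unchanged and gives $b_1(K)\le d(2d\ell)^{4d(d+2)}$. This proves the result of [5] quoted in the introduction, with an explicit bound and without Laurent's theorem.
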